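\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}

\title{Eisenstein Quasimodes Without Subconvexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\em Abstract:} We give a short proof of Brooks' equidistribution theorem and sharp asymptotic for Eisenstein quasimodes on $SL(2,\mathbb{Z})\backslash\mathbb{H}$. The proof includes the theorems of Luo-Sarnak and Jakobson as a special case. It uses no Hecke operators, no Whittaker or hypergeometric functions, and no bound for an $L$-function on the critical line. Instead we show that an Eisenstein series is, up to a small $L^2$ error, the sum of an incoming and an outgoing wave, each of which is estimated by one integration by parts. Quantum limits therefore have bounded density, and mixing of the geodesic flow makes the density constant.

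\section{Introduction}\label{intro}

Let $M=\Gamma\backslash\mathbb{H}$ be the modular surface, where $\Gamma=PSL(2,\mathbb{Z})$, and let $m$ be the Liouville probability measure on $S^*M$. The Quantum Unique Ergodicity (QUE) Conjecture of Rudnick-Sarnak \cite{RS} predicts that in negative curvature the microlocal lifts of Laplace eigenfunctions tend to Liouville measure. On $M$ one can ask the same of the Eisenstein series $E(z,\frac12+ir)$ as $r\to\infty$. Luo-Sarnak \cite{LS} answered this on $M$, and Jakobson \cite{Jak} on $S^*M$: after division by $2\log r$, the lifts converge to $m$.

Brooks \cite{Br} extended these results to the {\bf Eisenstein quasimodes}
$$E_{h_j}(z)=\int_0^\infty h_j(r)E(z,\tfrac12+ir)\,dr,$$
where $h_j$ is a probability density with $\int h_j(r)|r-r_j|\,dr\to0$ and $r_j\to\infty$. We will allow any complex-valued $h_j$ satisfying the weaker condition
\begin{equation}\label{quasimode}
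\sup_j\int_0^\infty|h_j(r)|\,(1+|r-r_j|)\,dr<\infty .
\end{equation}
Write $E_k^r$ for the Eisenstein series of weight $2k$ at $s=\frac12+ir$, viewed as a function on $S^*M$, and $dg=\frac\pi3\,dm$ for the volume element. As in \cite[\S2]{Br}, the microlocal lifts are the distributions\footnote{This is the explicit form of Zelditch's lift \cite{Z87,Z91} with which the theorems of \cite{Br} are proved. The introduction of \cite{Br} takes $r',r''$ in the opposite order, which does not affect $\mu_{h_j}$ for real $h_j$.}
\begin{align}
\mu_{r',r''}(f)&=\sum_{k\in\mathbb{Z}}\int_{S^*M}f\,E_k^{r''}\,\overline{E_0^{r'}}\,dg,\label{lift}\\
\mu_{h_j}(f)&=\iint\overline{h_j(r')}\,h_j(r'')\,\mu_{r',r''}(f)\,dr'dr'',\nonumber
\end{align}
for $f\in C_c^\infty(S^*M)$. A {\bf quantum limit} is a weak-* limit point of the sequence $\frac1{2\log r_j}\mu_{h_j}$. Finally, set
$$\kappa(u)=\frac{e^{iu}-1}{iu}=\int_0^1e^{iut}\,dt .$$

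We prove the following two statements, which contain Theorems 1 and 2 of \cite{Br}.

\begin{Theorem}\label{equi}
If $\{h_j\}$ satisfies (\ref{quasimode}), then every quantum limit $\mu$ is a non-negative multiple of $m$. In particular, $\mu(f_1)m(f_2)=\mu(f_2)m(f_1)$ for all $f_1,f_2\in C_c^\infty(S^*M)$.
\end{Theorem}

\begin{Theorem}\label{sharp}
Fix $f\in C_c^\infty(S^*M)$ and $A>0$, and let $r_j\to\infty$. Uniformly for $|r'-r_j|,|r''-r_j|\le A$ we have
\begin{equation}\label{main}
\frac{\mu_{r',r''}(f)}{2\log r_j}=\kappa\big(2(r'-r'')\log r_j\big)\,m(f)+o(1).
\end{equation}
If $\{h_j\}$ satisfies (\ref{quasimode}), then
\begin{equation}\label{main h}
\frac{\mu_{h_j}(f)}{2\log r_j}=m(f)\iint\overline{h_j(r')}h_j(r'')\,\kappa\big(2(r'-r'')\log r_j\big)\,dr'dr''+o(1).
\end{equation}
If in addition $\int h_j=1$ and $\int|h_j(r)||r-r_j|\,dr=o(1/\log r_j)$, then the left side of (\ref{main h}) tends to $m(f)$.
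\end{Theorem}

In \cite{Br} the asymptotics are stated for windows of width $o(\log\log r_j/\log r_j)$. We obtain them for all bounded windows, so that Theorem~\ref{equi} becomes a consequence of Theorem~\ref{sharp}. Putting $\widehat h(t)=\int h(r)e^{-irt}dr$ and inserting the integral formula for $\kappa$, we may restate (\ref{main h}) as follows.

\begin{Corollary}\label{time}
If $\{h_j\}$ satisfies (\ref{quasimode}), then
$$\mu_{h_j}(f)=m(f)\int_0^{2\log r_j}|\widehat{h_j}(t)|^2\,dt+o(\log r_j).$$
\end{Corollary}

\vspace{.2in}

The proofs in \cite{LS,Jak,Br} expand the test function spectrally, and compute the pairing with each kind of automorphic form separately. This leads to $L$-functions, which are estimated by the subconvexity bounds of Weyl, Good \cite{Good} and Meurman \cite{Meu}, and to integrals of Whittaker functions, which require transformations and estimates of hypergeometric series. One further case, that of shifted holomorphic cusp forms, was missing from \cite{Jak} and was supplied by Bisain-Humphries-Mandelshtam-Walsh-Wang \cite{BHMWW}. That method gives a power saving against each cusp form. We do not recover this, and we make no claim about the rate of convergence.

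Here the test function is never expanded in automorphic forms, and the only Fourier coefficient of $E_k^r$ that we compute with is its constant term $c_k^r(y)e^{2ik\theta}$. For $Y>0$, define the truncation
\begin{equation}\label{trunc}
\Lambda^YE_k^r(g)=E_k^r(g)-\sum_{\substack{\gamma\in\Gamma_\infty\backslash\Gamma\\ y(\gamma g)>Y}}c_k^r\big(y(\gamma g)\big)e^{2ik\theta(\gamma g)} .
\end{equation}
One normally takes $Y\ge1$, so that the sum has at most one term; for fixed $Y$ the squared norm is then asymptotic to $2\log r$. Our main observation is that truncating at a very {\em low} height removes almost everything.

\begin{Lemma}\label{key}
Fix $k$, and let $T=r/\log r$. Then $\|\Lambda^{1/T}E_k^r\|_2^2=o(\log r)$ as $r\to\infty$.
\end{Lemma}

This is an approximate functional equation in $L^2$: it replaces $E_k^r$ by two finite sums, one for each half of the constant term. These sums are short enough that only diagonal terms contribute to their squares. We never evaluate the cross term between them, because an upper bound is enough. A quantum limit with bounded density is a multiple of $m$ by mixing, and the Maass-Selberg relations determine the multiple. The classical facts we use are stated in section~\ref{prelim}; no result of \cite{LS,Jak,Br} is assumed.

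Several of the ingredients have precedents. Equidistribution of Lagrangian states for logarithmically long times is due to Schubert \cite{Sch}. Dyatlov \cite{Dya} and Bonthonneau \cite{Bon} treat Eisenstein series off the unitary axis by propagating the incoming wave; see \cite{PRR} for the arithmetic approach there. Guillarmou-Naud \cite{GN} separate diagonal from oscillatory terms in the convergent Eisenstein series of convex co-compact groups. In \cite{Br2}, Brooks applies the Eisenstein transform to horocyclic Lagrangian states, and deduces their long-time behavior from \cite{Br}; our deduction runs in the opposite direction. The use of raising and lowering operators to obtain invariance goes back to Zelditch \cite{Z87}, and the Fej\'er average over weights to Wolpert \cite{Wol} and Lindenstrauss \cite{Lin}. What appears to be new is Lemma~\ref{key}, and its use to bound quantum limits on the unitary axis.

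\section{Constant Terms and Classical Facts}\label{prelim}

\subsection{Eisenstein series}
Identify $S^*M$ with $X=\Gamma\backslash PSL(2,\mathbb{R})$, and use the Iwasawa coordinates
$$g=\begin{pmatrix}1&x\\0&1\end{pmatrix}\begin{pmatrix}y^{1/2}&0\\0&y^{-1/2}\end{pmatrix}\begin{pmatrix}\cos\theta&\sin\theta\\-\sin\theta&\cos\theta\end{pmatrix},\qquad dg=\frac{dx\,dy\,d\theta}{\pi y^2},$$
with $\theta\in\mathbb{R}/\pi\mathbb{Z}$. Norms and inner products are taken in $L^2(X,dg)$. If $\gamma\in\Gamma$ has bottom row $(c,d)$ and $z=x+iy$, then
\begin{equation}\label{action}
y(\gamma g)=\frac{y}{|cz+d|^2},\qquad\theta(\gamma g)=\theta-\arg(cz+d).
\end{equation}
The raising and lowering operators
$$R=e^{2i\theta}\Big(iy\partial_x+y\partial_y+\frac1{2i}\partial_\theta\Big),\qquad L=\overline R$$
are left-invariant complex vector fields, and $R+L$ generates the geodesic flow (at speed $2$).

Let $\Gamma_\infty$ be the stabilizer of the cusp, and write
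$$P_k[\psi](g)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\psi\big(y(\gamma g)\big)e^{2ik\theta(\gamma g)} .$$
Then $E_k^r$ is the analytic continuation of $P_k[y^s]$ to $s=\frac12+ir$. Differentiating the series gives
\begin{equation}\label{ladder}
RE_k^r=(\tfrac12+ir+k)E_{k+1}^r,\qquad LE_k^r=(\tfrac12+ir-k)E_{k-1}^r .
\end{equation}
As $y\to\infty$, the difference between $E_k^r$ and its constant term $c_k^r(y)e^{2ik\theta}$ decays exponentially, together with its derivatives. We have
\begin{align*}
c_k^r(y)&=y^{\frac12+ir}+\phi_k(r)y^{\frac12-ir},\\
\phi_k(r)&=\frac{\xi(1-2ir)}{\xi(1+2ir)}\prod_{n=0}^{|k|-1}\frac{n+\frac12-ir}{n+\frac12+ir},
\end{align*}
where $\xi(s)=\pi^{-s/2}\Gamma(s/2)\zeta(s)$. For $k=0$ this is in \cite[\S3.4]{Iw}, and the general case follows from (\ref{ladder}).

Since $|\phi_k|=1$ and $\phi_k(0)=-1$, we can write $\phi_k=-e^{-i\alpha_k}$ with $\alpha_k$ real and smooth and $\alpha_k(0)=0$. For $r>0$,
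$$\alpha_k'(r)=4\,\mathrm{Re}\,\frac{\xi'}{\xi}(1+2ir)+\sum_{n=0}^{|k|-1}\frac{2n+1}{(n+\frac12)^2+r^2}.$$
Stirling's formula and the bound $\frac{\zeta'}{\zeta}(1+it)\lesssim\log t/\log\log t$ for large $t$ \cite[Theorem 5.17]{Tit} now give
\begin{align}
\alpha_k'(r)&=(2+o(1))\log r&&\text{for fixed $k$, as $r\to\infty$},\label{phase}\\
|\alpha_k'(r)|&\lesssim(1+|k|)\log(2+r)&&\text{for all $k$ and all $r\ge0$}.\label{phase crude}
\end{align}

\subsection{Spectral theory and dynamics}
We quote three more standard facts.

{\bf (a) Plancherel formula} (\cite[Theorem 7.3]{Iw} in weight $0$; \cite{Roe}, \cite[\S4]{DFI} in general). The functions $E_k^r$, and the $P_k[\psi]$ with $\psi$ of polynomial growth and vanishing near $0$, are orthogonal to all cusp forms. If $F$ has weight $2k$, is bounded, decays rapidly in the cusp and is orthogonal to all cusp forms, then
$$\|F\|_2^2=\frac3\pi|\langle F,1\rangle|^2+\frac1{2\pi}\int_0^\infty|\langle F,E_k^t\rangle|^2\,dt .$$

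{\bf (b) Mixing} \cite{Hed}. The geodesic flow on $(X,m)$ is mixing. In particular, its only eigenfunctions in $L^2$ are the constants.

{\bf (c) Closed horocycles} (\cite{Sar}; see \cite[\S7]{EM} for a short derivation from mixing). For $f\in C_c^\infty(X)$ and each $\theta$, we have $\int_0^1f(x,y,\theta)\,dx\to m(f)$ as $y\to0$.

\section{Truncation at Low Height}\label{low}

For every $Y>0$, the function $\Lambda^YE_k^r$ of (\ref{trunc}) is bounded and decays exponentially in the cusp. We first check that the Maass-Selberg relations, in the following form, do not need $Y\ge1$.

\begin{Lemma}\label{MS}
For all $Y,r,t>0$,
\begin{equation}\label{MS formula}
\begin{split}
\langle\Lambda^YE_k^r,E_k^t\rangle={}&\frac{Y^{i(r-t)}-\phi_k(r)\overline{\phi_k(t)}\,Y^{-i(r-t)}}{i(r-t)}\\
&+\frac{\overline{\phi_k(t)}\,Y^{i(r+t)}-\phi_k(r)Y^{-i(r+t)}}{i(r+t)},
\end{split}
\end{equation}
where the case $t=r$ is understood by continuity. For $Y\ge1$ the left side equals $\langle\Lambda^YE_k^r,\Lambda^YE_k^t\rangle$. Moreover, $|\langle\Lambda^YE_k^r,1\rangle|\le2Y^{-1/2}/r$.
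\end{Lemma}

\begin{proof}
Take $t\ne r$. When $Y$ increases to $Y'$, unfolding shows that the left side of (\ref{MS formula}) changes by $\int_Y^{Y'}c_k^r\,\overline{c_k^t}\,y^{-2}dy$. The right side changes by the same amount, so their difference is independent of $Y$.

Now let $Y\to\infty$. Up to $o(1)$, the left side is the integral of $E_k^r\overline{E_k^t}$ over the part of the fundamental domain below height $Y$. By Green's formula for the weight $2k$ Laplacian $y^2(\partial_x^2+\partial_y^2)-2iky\partial_x$, this integral is
$$\frac{c_k^r(Y)\,\overline{(c_k^t)'(Y)}-(c_k^r)'(Y)\,\overline{c_k^t(Y)}}{r^2-t^2}+o(1).$$
The fraction is exactly the right side of (\ref{MS formula}), so the difference is $0$.

For $Y\ge1$, the function $E_k^t-\Lambda^YE_k^t$ is supported in the cusp region $y>Y$ and is independent of $x$ there, while $\Lambda^YE_k^r$ has zero constant term there. Hence they are orthogonal.

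Finally, $\langle\Lambda^YE_k^r,1\rangle=0$ for $k\ne0$. For $k=0$, the same argument with $1$ in place of $E_k^t$ gives the value $\frac{Y^{s-1}}{s-1}-\phi_0(r)\frac{Y^{-s}}{s}$, where $s=\frac12+ir$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{key}]
By (\ref{phase}) and $\log T\sim\log r$,
$$\eta:=2+\sup_{|t-r|\le1}|2\log T-\alpha_k'(t)|=o(\log r).$$
At $Y=1/T$, the first numerator in (\ref{MS formula}) has absolute value
$$\Big|1-\exp\Big(i\int_t^r\big(2\log T-\alpha_k'(u)\big)\,du\Big)\Big| .$$
This is always at most $2$, and it is at most $\eta|r-t|$ when $|r-t|\le1$. Since $\eta\ge2$, for all $t>0$ we get
$$|\langle\Lambda^{1/T}E_k^r,E_k^t\rangle|\le\min\Big(\eta,\frac2{|r-t|}\Big)+\frac2{r+t}.$$
We have $\int_{\mathbb{R}}\min(\eta,2/|u|)^2du=8\eta$. By (a), the function $\Lambda^{1/T}E_k^r$ is orthogonal to cusp forms, and
$$\|\Lambda^{1/T}E_k^r\|_2^2\lesssim\frac T{r^2}+\eta+\frac1r=o(\log r).\qedhere$$
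\end{proof}

We also record a crude uniform bound, needed only to justify limits. Fix $Y\ge1$, and let $X_Y\subset X$ be the compact set lying over the part of the fundamental domain with $y\le Y$. On $X_Y$ we have $E_k^r=\Lambda^YE_k^r$. Taking $t=r$ in Lemma~\ref{MS}, and using $\alpha_k(0)=0$ and (\ref{phase crude}), we find for all $r>0$ and all $k$ that
\begin{equation}\label{local}
\begin{split}
\int_{X_Y}|E_k^r|^2dg&\le2\log Y+\alpha_k'(r)-\frac{\sin(\alpha_k(r)+2r\log Y)}r\\
&\lesssim_Y(1+|k|)\log(2+r).
\end{split}
\end{equation}
If $f$ is smooth and supported in $X_Y$, then its weight $-2k$ component is supported in $X_Y$ and is uniformly $O_f((1+|k|)^{-3})$. Only this component contributes to the $k$-th term of (\ref{lift}). So by Cauchy-Schwarz,
\begin{equation}\label{summable}
\Big|\int_Xf\,E_k^{r''}\overline{E_0^{r'}}\,dg\Big|\lesssim_f\frac{\sqrt{\log(2+r')\log(2+r'')}}{(1+|k|)^2}.
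\end{equation}

\section{Integral Against Incoming and Outgoing Waves}\label{waves}

Keep $T=r/\log r$, and set
$$U_k^\pm=P_k\big[y^{\frac12\pm ir}\,\mathbf{1}_{(1/T,1]}(y)\big].$$
By the definition of the truncation,
\begin{equation}\label{split}
\Lambda^1E_k^r=U_k^++\phi_k(r)U_k^-+\Lambda^{1/T}E_k^r .
\end{equation}
In this section a test function may be any $f\in\mathbb{C}+C_c^\infty(X)$. Allowing constants will let us control the mass in the cusp.

\begin{Lemma}\label{diag}
Fix such an $f$, integers $k,l$, and a sign. As $r\to\infty$,
$$\int_Xf\,U_k^\pm\,\overline{U_l^\pm}\,dg=\big(\delta_{kl}\,m(f)+o(1)\big)\log r .$$
\end{Lemma}

\begin{proof}
Unfolding $U_k^\pm$ turns the integral into
$$\int_0^\pi\int_{1/T}^1\int_0^1f(x,y,\theta)\,y^{\frac12\pm ir}e^{2ik\theta}\,\overline{U_l^\pm}\;\frac{dx\,dy\,d\theta}{\pi y^2}.$$
We expand $U_l^\pm$ as a sum over $\Gamma_\infty\backslash\Gamma$.

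{\em The identity coset --- the main term.} Its contribution is
$$\int_{1/T}^1\Big(\frac1\pi\int_0^\pi e^{2i(k-l)\theta}\int_0^1f(x,y,\theta)\,dx\,d\theta\Big)\frac{dy}y .$$
The bracket is bounded, and by (c) and dominated convergence it tends to $\delta_{kl}m(f)$ as $y\to0$. Since $\log T\sim\log r$, this gives the stated main term.

{\em The other cosets --- the error.} These are indexed by coprime pairs $(c,d)$ with $c\ge1$. Let $J(c,d)$ be the total contribution of one residue class of $d$ modulo $c$. Summing over the class extends the $x$-integral to $\mathbb{R}$. Substitute $x=uy-d/c$, and put $\rho=c|u+i|$. Then (\ref{action}) becomes
$$y(\gamma g)=\frac1{\rho^2y},\qquad\theta(\gamma g)=\theta-\arg(u+i).$$
The angular factors do not depend on $y$, and so
\begin{equation}\label{J}
|J(c,d)|\le\frac1\pi\int_0^\pi\int_{\mathbb{R}}\Big|\int_{I_\rho}f(uy-\tfrac dc,y,\theta)\,y^{\pm2ir}\,\frac{dy}y\Big|\,\frac{du}\rho\,d\theta,
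\end{equation}
where $I_\rho=(1/T,1]\cap[\rho^{-2},T\rho^{-2})$. This interval is empty unless $\rho<T$, and in that case its $dy/y$-measure is at most $2\log(T/\rho)$.

The functions $Rf$, $Lf$ and $\partial_\theta f$ are bounded, hence so are $y\partial_xf$ and $y\partial_yf$. It follows that
$$y\frac d{dy}\,f(uy-\tfrac dc,y,\theta)=O_f(|u+i|).$$
Integrating by parts once in $\log y$, we see that the inner integral in (\ref{J}) is $O_f\big(r^{-1}|u+i|\,(1+\log(T/\rho))\big)$ for $\rho<T$. Since $\rho\ge c|u|$,
$$|J(c,d)|\lesssim_f\frac1{cr}\int_{|u|<T/c}\Big(1+\log\frac T{c|u|}\Big)du=\frac{4T}{c^2r}.$$
Only $c<T$ contribute, with at most $c$ classes each. The total is therefore $O_f(T\log T/r)=O_f(1)$.
\end{proof}

\begin{Proposition}\label{upper}
Fix $N\ge1$ and a non-negative $f\in\mathbb{C}+C_c^\infty(X)$. Then
$$\limsup_{r\to\infty}\frac1{2\log r}\int_Xf\,\Big|\sum_{k=0}^{N-1}\Lambda^1E_k^r\Big|^2dg\le2N\,m(f).$$
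If $f$ has compact support, the same holds with $E_k^r$ in place of $\Lambda^1E_k^r$.
\end{Proposition}

\begin{proof}
Sum (\ref{split}) over $k$, and take norms in $L^2(f\,dg)$. By Lemma~\ref{diag} and $|\phi_k|=1$, each of $\sum_kU_k^+$ and $\sum_k\phi_k(r)U_k^-$ has squared norm $(Nm(f)+o(1))\log r$. By Lemma~\ref{key}, the remainder has squared norm $o(\log r)$. The triangle inequality gives the first claim. The second follows because $E_k^r-\Lambda^1E_k^r$ is bounded on each compact set, uniformly in $r$.
\end{proof}

\section{Identifying the Quantum Limits}\label{limits}

We now prove (\ref{main}). Let $r'=r_j'$ and $r''=r_j''$ be arbitrary sequences within distance $A$ of $r_j$, and write
$$\delta=r'-r'',\qquad W_{k,l}=\frac{E_k^{r''}\,\overline{E_l^{r'}}}{2\log r_j}.$$
It suffices to show that every subsequence has a further subsequence along which (\ref{main}) holds. By (\ref{local}), each $W_{k,l}$ is locally bounded in $L^1$. So we may assume that $W_{k,l}\,dg$ converges weak-* to a complex Radon measure $\nu_{k,l}$ for all $k,l$, and that
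$$\delta\to\tau,\qquad\kappa(2\delta\log r_j)\to\kappa_0 .$$
Put $\nu_k=\nu_{k,0}$. By (\ref{summable}), for every $f\in C_c^\infty(X)$ we have
$$\frac{\mu_{r',r''}(f)}{2\log r_j}\longrightarrow\nu(f):=\sum_{k\in\mathbb{Z}}\nu_k(f),$$
and the series converges absolutely. We must show that $\nu=\kappa_0m$.

\subsection{The limit is an eigendistribution of the flow}
The product rule and (\ref{ladder}) give
\begin{align*}
RW_{k,l+1}&=(\tfrac12+ir''+k)W_{k+1,l+1}-(\tfrac12+ir'+l)W_{k,l},\\
LW_{k+1,l}&=(\tfrac12-ir'+l)W_{k+1,l+1}-(\tfrac12-ir''+k)W_{k,l}.
\end{align*}
Divide the first identity by $ir_j$, and take the limit in the sense of distributions. This gives $\nu_{k+1,l+1}=\nu_{k,l}$, so that $\nu_{k,l}=\nu_{k-l}$. Next, add the two identities with $l=0$. The large terms cancel, leaving
$$RW_{k,1}+LW_{k+1,0}=(k+1-i\delta)W_{k+1,1}-(k+1+i\delta)W_{k,0}.$$
In the limit, $R\nu_{k-1}+L\nu_{k+1}=-2i\tau\nu_k$. Summing over $k$, we obtain
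\begin{equation}\label{eigen}
(R+L)\nu=-2i\tau\nu .
\end{equation}

\subsection{The limit has bounded density}
Let $f,F\in C_c^\infty(X)$ with $|f|\le F$. For each fixed $N$,
$$\sum_{|k|<N}\Big(1-\frac{|k|}N\Big)\nu_k(f)=\lim_{j\to\infty}\frac1{2N\log r_j}\int_Xf\,\Big(\sum_{k=0}^{N-1}E_k^{r''}\Big)\overline{\Big(\sum_{l=0}^{N-1}E_l^{r'}\Big)}\,dg .$$
By Cauchy-Schwarz and Proposition~\ref{upper}, the right side has absolute value at most $2m(F)$. The left side tends to $\nu(f)$ as $N\to\infty$. Taking the infimum over $F$, we get $|\nu(f)|\le2m(|f|)$.

Hence $\nu=w\,m$ for some $w\in L^\infty(X)$. The geodesic flow preserves $m$, so (\ref{eigen}) says that $w$ is zero or an eigenfunction of the flow. By (b), $w$ is constant.

\subsection{The value of the constant}
Apply Lemma~\ref{MS} with $Y=1$, and then (\ref{phase}) in the form $\alpha_0(r')-\alpha_0(r'')=(2+o(1))\,\delta\log r_j$. Using $|e^{ia}-e^{ib}|\le|a-b|$, we find
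\begin{equation}\label{mass}
\frac{\langle\Lambda^1E_0^{r''},\Lambda^1E_0^{r'}\rangle}{2\log r_j}=\frac{e^{i(\alpha_0(r')-\alpha_0(r''))}-1}{2i\delta\log r_j}+o(1)=\kappa(2\delta\log r_j)+o(1),
\end{equation}
where the case $\delta=0$ is again understood by continuity. So the left side tends to $\kappa_0$.

Let $f\in C_c^\infty(X)$ be independent of $\theta$, with $0\le f\le1$, and split the inner product in (\ref{mass}) according to $1=f+(1-f)$. On the support of $f$, truncation changes each Eisenstein series by $O_f(1)$. So by (\ref{local}), the part with $f$ tends to $\nu_0(f)=\nu(f)=w\,m(f)$. By Cauchy-Schwarz and Proposition~\ref{upper} with $N=1$, the part with $1-f$ has absolute value at most $2m(1-f)+o(1)$. Thus
$$|\kappa_0-w\,m(f)|\le2m(1-f).$$
Letting $f$ increase to $1$ gives $w=\kappa_0$. This proves (\ref{main}).

\vspace{.2in}

\begin{proof}[Completion of the proof of Theorems~\ref{equi} and \ref{sharp}]
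We integrate (\ref{main}) against $\overline{h_j(r')}h_j(r'')$. For fixed $A$, the square $|r'-r_j|,|r''-r_j|\le A$ contributes an error $o(1)$, since $\|h_j\|_1$ is bounded. To treat its complement, note that $|\kappa|\le1$, and that (\ref{summable}) gives
$$\frac{|\mu_{r',r''}(f)|}{2\log r_j}\lesssim_f(1+|r'-r_j|)^{1/2}(1+|r''-r_j|)^{1/2}$$
for all $r',r''>0$. By (\ref{quasimode}), the complement contributes $O_f(A^{-1/2})$ to each side of (\ref{main h}). Letting $j\to\infty$ and then $A\to\infty$ proves (\ref{main h}).

The double integral in (\ref{main h}) equals
$$\frac1{2\log r_j}\int_0^{2\log r_j}|\widehat{h_j}(t)|^2\,dt .$$
It is non-negative, bounded, and independent of $f$. This gives Corollary~\ref{time} and Theorem~\ref{equi}. Lastly, if $\int h_j=1$, then
$$|e^{ir_jt}\,\widehat{h_j}(t)-1|\le|t|\int|h_j(r)||r-r_j|\,dr .$$
Under the last hypothesis of Theorem~\ref{sharp}, this is $o(1)$ uniformly for $0\le t\le2\log r_j$. The double integral then tends to $1$, as required.
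\end{proof}

\section{Twice the Ehrenfest Time}

We close with an informal reading of the proof. Brooks \cite[\S5]{Br} points out that Corollary~\ref{time} describes equidistribution up to time $2\log r$, whereas semiclassical methods follow a wave only up to the Ehrenfest time $\log r$. The decomposition (\ref{split}) suggests a reason.

A vertical geodesic needs time $\log T\sim\log r$ to descend from height $1$ to height $1/T$. So $U_k^\pm$ describe the first Ehrenfest time after the wave leaves the cusp, and the last one before it returns. Both are within reach of an elementary estimate, and the error term $T\log T/r$ in Lemma~\ref{diag} shows where that estimate stops. The total time that the wave spends away from the cusp is the delay $\alpha_k'(r)$. By (\ref{phase}) this is asymptotically two Ehrenfest times, so the two intervals account for almost all of it. That is the content of Lemma~\ref{key}.

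In this proof, then, the essential arithmetic input is the size of the scattering delay. On a generic surface with cusps the delay is expected to be much longer, and the two waves would then carry only a small part of the mass.

\begin{thebibliography}{99}

\bibitem{BHMWW} A. Bisain, P. Humphries, A. Mandelshtam, N. Walsh and X. Wang, {\em Subconvexity implies effective quantum unique ergodicity for Hecke--Maa\ss\ cusp forms on $SL_2(\mathbb{Z})\backslash SL_2(\mathbb{R})$}, Essent. Number Theory {\bf 3} (2024), 101--144.

\bibitem{Bon} Y. Bonthonneau, {\em Long time quantum evolution of observables on cusp manifolds}, Comm. Math. Phys. {\bf 343} (2016), 311--359.

\bibitem{Br} S. Brooks, {\em Eisenstein quasimodes and QUE}, arXiv:1410.8179.

\bibitem{Br2} S. Brooks, {\em Eisenstein series and breakdown of semiclassical correspondence}, arXiv:1711.01473.

\bibitem{DFI} W. Duke, J. Friedlander and H. Iwaniec, {\em The subconvexity problem for Artin $L$-functions}, Invent. Math. {\bf 149} (2002), 489--577.

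\bibitem{Dya} S. Dyatlov, {\em Microlocal limits of Eisenstein functions away from the unitarity axis}, J. Spectr. Theory {\bf 2} (2012), 181--202.

\bibitem{EM} A. Eskin and C. McMullen, {\em Mixing, counting, and equidistribution in Lie groups}, Duke Math. J. {\bf 71} (1993), 181--209.

\bibitem{Good} A. Good, {\em The square mean of Dirichlet series associated with cusp forms}, Mathematika {\bf 29} (1982), 278--295.

\bibitem{GN} C. Guillarmou and F. Naud, {\em Equidistribution of Eisenstein series on convex co-compact hyperbolic manifolds}, arXiv:1107.2655.

\bibitem{Hed} G. Hedlund, {\em Fuchsian groups and mixtures}, Ann. of Math. {\bf 40} (1939), 370--383.

\bibitem{Iw} H. Iwaniec, {\em Spectral Methods of Automorphic Forms}, 2nd ed., Amer. Math. Soc., 2002.

\bibitem{Jak} D. Jakobson, {\em Quantum unique ergodicity for Eisenstein series on $PSL_2(\mathbb{Z})\backslash PSL_2(\mathbb{R})$}, Ann. Inst. Fourier {\bf 44} (1994), 1477--1504.

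\bibitem{Lin} E. Lindenstrauss, {\em On quantum unique ergodicity for $\Gamma\backslash\mathbb{H}\times\mathbb{H}$}, Internat. Math. Res. Notices (2001), 913--933.

\bibitem{LS} W. Luo and P. Sarnak, {\em Quantum ergodicity of eigenfunctions on $PSL_2(\mathbb{Z})\backslash\mathbb{H}^2$}, Publ. Math. IH\'ES {\bf 81} (1995), 207--237.

\bibitem{Meu} T. Meurman, {\em On the order of the Maass $L$-function on the critical line}, in Number Theory, Vol. I (Budapest, 1987), North-Holland, 1990, 325--354.

\bibitem{PRR} Y. Petridis, N. Raulf and M. Risager, {\em Quantum limits of Eisenstein series and scattering states}, arXiv:1111.6615.

\bibitem{Roe} W. Roelcke, {\em Das Eigenwertproblem der automorphen Formen in der hyperbolischen Ebene, I, II}, Math. Ann. {\bf 167} (1966), 292--337; {\bf 168} (1967), 261--324.

\bibitem{RS} Z. Rudnick and P. Sarnak, {\em The behaviour of eigenstates of arithmetic hyperbolic manifolds}, Comm. Math. Phys. {\bf 161} (1994), 195--213.

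\bibitem{Sar} P. Sarnak, {\em Asymptotic behavior of periodic orbits of the horocycle flow and Eisenstein series}, Comm. Pure Appl. Math. {\bf 34} (1981), 719--739.

\bibitem{Sch} R. Schubert, {\em Semiclassical behaviour of expectation values in time evolved Lagrangian states for large times}, Comm. Math. Phys. {\bf 256} (2005), 239--254.

\bibitem{Tit} E. C. Titchmarsh, {\em The Theory of the Riemann Zeta-Function}, 2nd ed., Oxford Univ. Press, 1986.

\bibitem{Wol} S. Wolpert, {\em Semiclassical limits for the hyperbolic plane}, Duke Math. J. {\bf 108} (2001), 449--509.

\bibitem{Z87} S. Zelditch, {\em Uniform distribution of eigenfunctions on compact hyperbolic surfaces}, Duke Math. J. {\bf 55} (1987), 919--941.

\bibitem{Z91} S. Zelditch, {\em Mean Lindel\"of hypothesis and equidistribution of cusp forms and Eisenstein series}, J. Funct. Anal. {\bf 97} (1991), 1--49.

\end{thebibliography}

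\end{document}
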